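\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{cor}{{\sc Corollary}}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Splitting automorphisms and exponents of two-generated subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finite group of exponent $240$ in which every $2$-generated subgroup has smaller exponent. This answers in the negative Lucchini's question whether the exponent of a finite group is always attained on a $2$-generated subgroup (Kourovka Notebook, Problem 20.49). Hence the known bound of three generators is exact. We also show that the exponent of a finite group can exceed the exponents of all its $2$-generated subgroups by an arbitrarily large factor.
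\end{abstract}

\section{Introduction}\label{s1}

Let $\varphi$ be an automorphism of a group $A$ with $\varphi^k=1$. It is said to be \textit{splitting of period $k$} when all the products $a\,\varphi(a)\cdots\varphi^{k-1}(a)$, $a\in A$, are trivial. Such automorphisms usually serve to prove structure theorems. A finite group with a splitting automorphism of prime order is nilpotent (O.~Kegel \cite{Keg}). For odd $n\ge1003$, a splitting automorphism of period $n$ of the free Burnside group $B(m,n)$ is inner as soon as its order is a prime power (V.\,S.~Atabekyan \cite{At}). Here we use them to build finite groups whose elements of large order lie only in prescribed cosets.

We need only the case of an abelian group $A$, written additively. If a group $B$ acts on $A$, then $A\rtimes B$ consists of pairs with the product $(a,b)(a',b')=(a+ba',bb')$, so that
\begin{equation}\label{pow}
(a,b)^k=(a+ba+\dots+b^{k-1}a,\;b^k).
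\end{equation}
For an element $b$ of order $k$, the operator $1+b+\dots+b^{k-1}$ is called its \textit{norm}. If the norm vanishes, then $b$ is splitting of period $k$, and every element of the coset $Ab$ has order $k$, however large the exponent of $A$ may be. The reflections of a dihedral group are an example. If instead $b$ cyclically permutes $k$ nonzero direct factors of an invariant subgroup of $A$, then the norm does not vanish, and $Ab$ contains elements of order greater than $k$. This happens in a wreath product.

\medskip
The exponent $\exp G$ of a finite group $G$ is the least common multiple of the orders of its elements. A.~Lucchini asked the following question (see \cite[Problem 20.49]{KT}): \textit{does every finite group contain a $2$-generated subgroup with the same exponent?}

The question goes back to the paper of A.~Lucchini, M.~Morigi and P.~Shumyatsky \cite{LMS}. They proved that the set of prime divisors of the order of a finite group is attained on a $2$-generated subgroup, and the exponent on a $4$-generated subgroup. E.~Detomi and A.~Lucchini \cite{DL} lowered the second bound to three. For soluble groups two generators suffice. See \cite{DLR}, where E.~Detomi, A.~Lucchini and C.\,M.~Roney-Dougal study the groups all of whose proper subgroups have smaller exponent. To our knowledge, it was not known whether three generators are ever necessary.

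Theorem \ref{t1} below shows that they are. The order of the first example is divisible by only three primes. This is the least possible number, since a counterexample must be insoluble. The theorem also shows that the exponent cannot be attained on $2$-generated subgroups even up to a constant factor.

As in \cite{At}, the proof relates the splitting identity to the orders of elements. There, an automorphism that permutes the factors of a direct product is shown to violate the splitting identity, because the factors contain elements of too large an order. We arrange each of the two behaviours described above on its own layer of a group $G=M\rtimes(T\rtimes H)$. Here $M$ and $T$ are abelian $p$-groups. The nontrivial $p$-elements of $H$ are splitting on $T$, so that every $p$-element of large order in $G$ lies in $MT$. The elements of $T$ are splitting on $M$, except for certain elements with nonzero ``determinant''. These cyclically permute direct factors of an invariant subgroup of $M$, and they alone produce the maximal power of $p$. Finally, a $2$-generated subgroup that maps onto $H$ contains no element with nonzero determinant.

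\subsection{On cocycles and norms}\label{s2}

Let $H$ be a finite group, $K$ a finite field, and $V$ a $KH$-module of dimension $n\ge1$. We write $Z^1(H,V)$ for the $K$-space of maps $\delta\colon H\to V$ such that $\delta(gh)=\delta(g)+g\delta(h)$. After fixing a basis of $V$, we view an element $w=(v_1,\dots,v_n)$ of $V^n$ as a square matrix with columns $v_i$. Thus $\det w\in K$ is defined.

The main theorem rests on two lemmas. The first is a form of the classical count of generators by means of cocycles (see \cite{Ga}, \cite{AG}; compare also \cite{DLR}). We include its short proof.

\begin{lem}\label{coc}
Suppose that $\dim_K Z^1(H,V)>n$. Let $L$ be a $2$-generated subgroup of $V^n\rtimes H$ that maps onto $H$. Then $\det w=0$ whenever $(w,1)\in L$.
\end{lem}

\begin{proof}
Let $L$ be generated by $((v_1,\dots,v_n),a)$ and $((v_1',\dots,v_n'),b)$. Then $a$ and $b$ generate $H$, so the linear map $\delta\mapsto(\delta(a),\delta(b))$ embeds $Z^1(H,V)$ in $V\oplus V$. Its image has codimension less than $n$. Hence the $n$ vectors $(v_i,v_i')$ are linearly dependent modulo this image. In other words, there are $\kappa_1,\dots,\kappa_n\in K$, not all zero, and $\delta\in Z^1(H,V)$ such that
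$$
\sum_i\kappa_iv_i=\delta(a),\qquad \sum_i\kappa_iv_i'=\delta(b).
$$
The map $((x_1,\dots,x_n),h)\mapsto(\sum_i\kappa_ix_i,h)$ is a homomorphism from $V^n\rtimes H$ to $V\rtimes H$. It sends both generators of $L$, and hence all of $L$, into the subgroup $\{(\delta(h),h):h\in H\}$. So if $((x_1,\dots,x_n),1)\in L$, then $\sum_i\kappa_ix_i=\delta(1)=0$.
\end{proof}

Now let $p$ be a prime, $q=p^e$ with $e\ge1$, and $T=(\Z/q\Z)^r$. For $u\in T$, let $\bar u\in\F_p^{\,r}$ be its reduction modulo $p$, and let $[u]$ be the corresponding basis element of the group algebra $\F_p[T]$. Put
$$
\nu(u)=\sum_{i=0}^{q-1}[iu]=([u]-1)^{q-1}.
$$
The second equality holds because $(X-1)^q=X^q-1$ in $\F_p[X]$. The next lemma says that the vanishing of some of the norms $\nu(u)$ need not force the vanishing of the others. The device of reading a power map as a polynomial in a truncated algebra is familiar from G.\,E.~Wall's construction of secretive $p$-groups \cite{Wall}.

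\begin{lem}\label{norm}
Let $f$ be a homogeneous polynomial of degree $e(p-1)$ in $r$ variables over $\F_p$. Let $J$ be an ideal of $\F_p[T]$ generated by some elements $\nu(y)$ with $f(\bar y)=0$. If $u\in T$ and $f(\bar u)\ne0$, then $\nu(u)\notin J$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r$ be the standard basis of $T$, and put $x_i=[t_i]-1$. Then
$$
\F_p[T]=\F_p[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q).
$$
The monomials in which all exponents are less than $q$ form a basis. Let $I=(x_1,\dots,x_r)$. The ideal $I^q$ is spanned by the basis monomials of degree at least $q$.

Take any $t\in T$ and write $\bar t=(c_1,\dots,c_r)$. Then $[t]-1\equiv\sum_ic_ix_i\pmod{I^2}$. We have $q-1=(p-1)(1+p+\dots+p^{e-1})$ and $c_i^p=c_i$. Therefore, modulo $I^q$,
\begin{align*}
\nu(t)&\equiv\Big(\sum_ic_ix_i\Big)^{q-1}=\prod_{j=0}^{e-1}\Big(\sum_ic_ix_i^{p^j}\Big)^{p-1}\\
&=\sum_{\alpha_0,\dots,\alpha_{e-1}}\ \prod_{j=0}^{e-1}\binom{p-1}{\alpha_j}\cdot
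c^{\,\alpha_0+\dots+\alpha_{e-1}}\;x^{\,\alpha_0+p\alpha_1+\dots+p^{e-1}\alpha_{e-1}}.
\end{align*}
Here each $\alpha_j$ runs over the $r$-tuples of nonnegative integers with sum $p-1$, and we use multi-index notation.

The multinomial coefficients in this sum are nonzero modulo $p$. The monomials in $x$ have degree $q-1$, so they belong to the basis. They are pairwise distinct by the uniqueness of expansions in base $p$. Moreover, every $r$-tuple $\beta$ of nonnegative integers with sum $e(p-1)$ can be written as $\alpha_0+\dots+\alpha_{e-1}$. So for each such $\beta$ there is a basis monomial of degree $q-1$ whose coefficient in $\nu(t)$ is a nonzero multiple of $c^\beta$, with a factor that does not depend on $t$. A suitable linear combination of these coefficients is a linear functional $\lambda$ on $\F_p[T]$ such that
$$
\lambda(I^q)=0,\qquad \lambda(\nu(t))=f(\bar t)\quad\text{for all } t\in T.
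$$

Let $f(\bar y)=0$. Since $\nu(y)\in I^{q-1}$, the ideal generated by $\nu(y)$ lies in $\F_p\nu(y)+I^q$, and $\lambda$ vanishes on this subspace. Thus $\lambda(J)=0$, whereas $\lambda(\nu(u))=f(\bar u)\ne0$.
\end{proof}

\section{The main result}\label{s3}

\begin{thm}\label{t1}
{\rm(a)} There is a finite group of exponent $240$ that has no $2$-generated subgroup of exponent $240$.

{\rm(b)} For every prime $p\ge29$ there is a finite group $G$ such that
$$
\exp L\le\frac{4}{p-1}\,\exp G
$$
for every $2$-generated subgroup $L$ of $G$.
\end{thm}

Both parts come from one construction, which we give first. Below, $\Z_p$ is the ring of $p$-adic integers, and $k_{p'}$ is the largest divisor of $k$ that is prime to $p$.

\begin{lem}\label{con}
Let $p$ be a prime, $H$ a finite group, and $p^s$ the largest order of a $p$-element of $H$. Let $K$ be a finite field of characteristic $p$, and $V$ a $KH$-module of dimension $n\ge1$. Let $\Lambda$ be a $\Z_pH$-module that is free of finite rank over $\Z_p$. Assume that
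\begin{itemize}
\item[\rm(i)] no element of order $p$ in $H$ fixes a nonzero element of $\Lambda$;
\item[\rm(ii)] $\dim_KZ^1(H,V)>n$;
\item[\rm(iii)] there are a $\Z_pH$-homomorphism $\pi\colon\Lambda\to V^n$ and an element $u_0\in\Lambda$ with $\det\pi(u_0)\ne0$.
\end{itemize}
Then for every $e\ge\max(n,s+1)$ there is a finite group $G$, with an epimorphism $G\to H$ whose kernel is a $p$-group, such that
$$
\exp G=p^{e+1}(\exp H)_{p'}
$$
and no $2$-generated subgroup of $G$ that maps onto $H$ contains an element of order $p^{e+1}$.
\end{lem}

\begin{proof}
Put $q=p^e$ and $T=\Lambda/q\Lambda$. A choice of basis identifies $T$ with $(\Z/q\Z)^r$. Since $pV=0$, the map $\pi$ induces a homomorphism $T\to V^n$, which we also call $\pi$. We keep the name $u_0$ for the image of $u_0$ in $T$. Put
$$
D(u)=\det\pi(u),\qquad Y=\{u\in T: D(u)=0\}.
$$
We have $D(hu)=\det(h|_V)\,D(u)$ for $h\in H$, so the set $Y$ is $H$-invariant.

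Let $J$ be the ideal of $\F_p[T]$ generated by all $\nu(y)$ with $y\in Y$. The group $T\rtimes H$ acts linearly on $\F_p[T]$ by the rule $(u,h)[t]=[u+ht]$. Under this action $u\in T$ is multiplication by $[u]$, and $h\in H$ is a ring automorphism that sends $\nu(y)$ to $\nu(hy)$. Hence $J$ is invariant, and we can define
$$
M=\F_p[T]/J,\qquad G=M\rtimes(T\rtimes H).
$$
We write the elements of $G$ as triples $(m,u,h)$. The kernel of the projection $G\to H$ is the $p$-group $M\rtimes T$. In particular, $(\exp G)_{p'}=(\exp H)_{p'}$.

We claim that
\begin{equation}\label{u0}
\nu(u_0)\notin J.
\end{equation}
The entries of the matrix $\pi(u)$ depend $\F_p$-linearly on $\bar u$. So $D(u)$ is given by a homogeneous polynomial of degree $n$ in the coordinates of $\bar u$, with coefficients in $K$. Choose an $\F_p$-linear map $\tau\colon K\to\F_p$ with $\tau(D(u_0))=1$. Applying $\tau$ to the coefficients, we obtain a homogeneous polynomial $d$ of degree $n$ over $\F_p$ with $d(\bar u)=\tau(D(u))$ for all $u\in T$. As $D(u_0)\neq0$, some coordinate function $\ell$ is nonzero at $\bar u_0$. The polynomial
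$$
f=d^{\,p-1}\,\ell^{\,(e-n)(p-1)}
$$
is homogeneous of degree $e(p-1)$. It vanishes at $\bar y$ for all $y\in Y$, and it does not vanish at $\bar u_0$. Now \eqref{u0} follows from Lemma \ref{norm}.

Next we examine the order of an arbitrary $p$-element $g=(m,u,h)$ of $G$.

Suppose first that $h\ne1$, and let $k$ be the order of $h$. This is a power of $p$, and $k\le p^s$. The image of the operator $1+h+\dots+h^{k-1}$ on $\Lambda$ is fixed by $h$, and hence by the element $h^{k/p}$ of order $p$. By (i) this image is zero. Thus $h$ is splitting of period $k$ on $\Lambda$, and therefore on $T$. By \eqref{pow} we have $(u,h)^k=1$ in $T\rtimes H$, that is, $g^k\in M$. The group $M$ is elementary abelian, so $g^{pk}=1$. Since $pk\le p^{s+1}\le q$, we obtain $g^q=1$.

Suppose now that $h=1$. Then \eqref{pow} gives
\begin{equation}\label{gq}
g^q=(\nu(u)m,\,0,\,1).
\end{equation}
So $g^{pq}=1$ in all cases, and $g^q=1$ if $u\in Y$. On the other hand, \eqref{u0} and \eqref{gq} show that the element $(1+J,u_0,1)$ has order exactly $pq$.

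We have proved that $\exp G=p^{e+1}(\exp H)_{p'}$. We have also proved that every element of order $p^{e+1}$ in $G$ has the form $(m,u,1)$ with $D(u)\ne0$.

Finally, let $L$ be a $2$-generated subgroup of $G$ that maps onto $H$. Consider the homomorphism
$$
G\to V^n\rtimes H,\qquad (m,u,h)\mapsto(\pi(u),h).
$$
By (ii), Lemma \ref{coc} applies to the image of $L$. It shows that $D(u)=0$ whenever $(m,u,1)\in L$. Therefore $L$ has no element of order $p^{e+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Take $p=2$ and $H=\SL_2(5)$. This group has exponent $60$, so $s=2$. Its only involution $z$ is central, and $H/\langle z\rangle\cong A_5\cong\SL_2(4)$. Let $K=\F_4$, and let $V=K^2$ be the natural module of $\SL_2(4)$, regarded as an $H$-module. Thus $n=2$. Put
$$
\Lambda=\Z_2H/(1+z)\Z_2H.
$$
This module is free of rank $60$ over $\Z_2$. The involution $z$ acts on it as $-1$, so condition (i) of Lemma \ref{con} holds.

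Let $v_1,v_2$ be the fixed basis of $V$. Since $1+z$ annihilates $V$, the rule $\pi(x)=(xv_1,xv_2)$ defines a $\Z_2H$-homomorphism $\Lambda\to V^2$. We have $\det\pi(1)=1$, which gives (iii).

To check (ii), we use the presentation
$$
\SL_2(4)\cong A_5=\langle a,b\mid a^2=b^3=(ab)^5=1\rangle .
$$
An element of $\SL_2(4)$ with eigenvalue $1$ is unipotent, so it has order at most $2$. Hence $b$ and $ab$ fix no nonzero vector of $V$, and they are splitting on $V$ of periods $3$ and $5$. The kernel of $1+a$ on $V$ has dimension $1$. Take any $v$ in this kernel and any $v'\in V$. By \eqref{pow}, the elements $(v,a)$ and $(v',b)$ of $V\rtimes\SL_2(4)$ satisfy all three defining relations. They therefore define a homomorphism $h\mapsto(\delta(h),h)$, where $\delta$ is a cocycle with $\delta(a)=v$ and $\delta(b)=v'$. Composing these cocycles with the projection $H\to\SL_2(4)$, we obtain $\dim_KZ^1(H,V)\ge3>n$.

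Apply Lemma \ref{con} with $e=3$. The resulting group $G$ has exponent $16\cdot15=240$. Suppose that a $2$-generated subgroup $L$ of $G$ has exponent $240$. Then the image of $L$ in $H$ has order divisible by $15$. No proper subgroup of $A_5$ has order divisible by $15$, so this image maps onto $A_5$. In particular it has even order, so it contains $z$ and equals $H$. But $L$ contains an element of order $16$, and this contradicts Lemma \ref{con}.

\medskip
(b) Let $p\ge29$ be a prime and $H=\PSL_2(p)$. Then $s=1$ and $(\exp H)_{p'}=(p^2-1)/4$. We use three standard facts.
\begin{itemize}
\item Every proper subgroup of $H$ is isomorphic to a subgroup of one of the following groups: a semidirect product $C_p\rtimes C_{(p-1)/2}$, a dihedral group of order $p-1$ or $p+1$, the group $S_4$, the group $A_5$ (Dickson's theorem, see \cite[II.8.27]{Hup}).
\item The projective cover $\bar P$ of the trivial $\F_pH$-module has dimension $p$ (see \cite[\S7]{Alp}). It is described there for $\SL_2(p)$, whose centre acts trivially on it.
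\item Every finitely generated projective $\F_pH$-module is the reduction modulo $p$ of a finitely generated projective $\Z_pH$-module (see \cite[\S14.4]{Ser}).
\end{itemize}

Let $P$ be a projective $\Z_pH$-module with $P/pP=\bar P$. By projectivity, the epimorphism $\bar P\to\F_p$ lifts to an epimorphism $\varepsilon$ from $P$ onto the trivial module $\Z_p$. Put $\Lambda_0=\ker\varepsilon$.

Let $h\in H$ have order $p$. The module $P$ is projective over the local ring $\Z_p\langle h\rangle$ and has rank $p$ over $\Z_p$. So it is a free $\Z_p\langle h\rangle$-module with one generator $x$, and $\varepsilon(x)$ is a unit. The fixed points of $h$ in $P$ are the multiples of $x+hx+\dots+h^{p-1}x$. The value of $\varepsilon$ on this element is $p\,\varepsilon(x)\ne0$. Hence $h$ fixes no nonzero element of $\Lambda_0$.

Since $\Lambda_0$ is a direct summand of $P$ over $\Z_p$, the module $\Omega=\Lambda_0/p\Lambda_0$ is the kernel of $\bar P\to\F_p$. This kernel is the radical of $\bar P$, and it is nonzero. Let $V$ be a simple quotient of $\Omega$. Put $K=\F_p$ and $n=\dim V$. Every homomorphism $\bar P\to V$ vanishes on the radical $\Omega$. So the exact sequence $0\to\Omega\to\bar P\to\F_p\to0$ gives
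$$
H^1(H,V)=\Ext^1_{\F_pH}(\F_p,V)\cong\Hom_H(\Omega,V)\ne0.
$$
The group $H$ is perfect, so $H^1(H,\F_p)=0$, and $V$ is not the trivial module. Thus $H$ fixes no nonzero vector of $V$, and the coboundaries form a space of dimension $n$. It follows that $\dim_KZ^1(H,V)>n$.

Take $\Lambda=\Lambda_0^{\,n}$, and let $\pi\colon\Lambda\to V^n$ be the natural epimorphism. Conditions (i) and (ii) have just been checked, and (iii) holds because $\pi$ is onto. Applying Lemma \ref{con} with $e=\max(n,2)$, we obtain a group $G$ with
$$
\exp G=p^{e+1}\,\frac{p^2-1}{4}.
$$

Let $L$ be a $2$-generated subgroup of $G$. If $L$ maps onto $H$, then it has no element of order $p^{e+1}$, and so
$$
\exp L\le\frac1p\,\exp G\le\frac4{p-1}\,\exp G.
$$
Otherwise its image $H_0$ is a proper subgroup of $H$. The groups $S_4$ and $A_5$ have exponents $12$ and $30$, and $30\le p+1$. Hence Dickson's theorem gives $(\exp H_0)_{p'}\le p+1$. The kernel of $L\to H_0$ is a $p$-group, so
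$$
\exp L\le p^{e+1}(p+1)=\frac4{p-1}\,\exp G.
$$
This completes the proof.
\end{proof}

By \cite{DL}, every finite group has a $3$-generated subgroup with the same exponent. Combining this with part (a), and passing to a minimal subgroup of exponent $240$, we obtain the following.

\begin{cor}\label{c1}
The least number $t$ such that every finite group has a $t$-generated subgroup with the same exponent is $t=3$. There is a finite group of exponent $240$ that needs exactly three generators and all of whose proper subgroups have smaller exponent.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Alp} J.\,L.~Alperin, \textit{Local Representation Theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{AG} M.~Aschbacher, R.~Guralnick, Some applications of the first cohomology group, \textit{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{At} V.\,S.~Atabekyan, Splitting automorphisms of prime power orders of free Burnside groups, arXiv preprint, March 2014.

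\bibitem{DL} E.~Detomi, A.~Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, \textit{J. London Math. Soc.} (2) \textbf{87} (2013), 689--706.

\bibitem{DLR} E.~Detomi, A.~Lucchini, C.\,M.~Roney-Dougal, Coprime invariable generation and minimal-exponent groups, \textit{J. Pure Appl. Algebra} \textbf{219} (2015), 3453--3465.

\bibitem{Ga} W.~Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, \textit{Illinois J. Math.} \textbf{3} (1959), 469--476.

\bibitem{Hup} B.~Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Keg} O.\,H.~Kegel, Die Nilpotenz der $H_p$-Gruppen, \textit{Math. Z.} \textbf{75} (1961), 373--376.

\bibitem{KT} E.\,I.~Khukhro, V.\,D.~Mazurov (eds.), \textit{Unsolved Problems in Group Theory. The Kourovka Notebook}, No.~20, Novosibirsk, 2022; arXiv:1401.0300.

\bibitem{LMS} A.~Lucchini, M.~Morigi, P.~Shumyatsky, Boundedly generated subgroups of finite groups, \textit{Forum Math.} \textbf{24} (2012), 875--887.

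\bibitem{Ser} J.-P.~Serre, \textit{Linear Representations of Finite Groups}, Springer, New York, 1977.

\bibitem{Wall} G.\,E.~Wall, Secretive prime-power groups of large rank, \textit{Bull. Austral. Math. Soc.} \textbf{12} (1975), 363--369.

\end{thebibliography}

\end{document}
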